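\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Two Skip Letters for a Shorter Supersequence of All Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tan proved that some sequence of length $m^2-\frac52m+O(m^{2/3})$ has every permutation of $m$ letters as a subsequence. His construction uses a growing number of skip letters. We derive his bounds, with their explicit constants, from a construction with at most two skip letters, verified by one induction with three short cases. It gives length at most $m^2-\frac{38}{15}m+12$ for all $m\ge11$, so the linear coefficient passes $\frac52$. With more skip letters, the same induction gives the coefficient $2.7644\ldots$.
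\end{abstract}

\noindent
Call a sequence a \emph{supersequence} over a finite set if each permutation of the set can be read in it from left to right, not necessarily in adjacent places. Thus $\langle 1,2,1,3,1,2,1\rangle$ is a supersequence over $\{1,2,3\}$. The members of the set are its \emph{letters}, and $f(m)$ denotes the least length of a supersequence over $m$ letters.

The problem of finding $f(m)$ is due to Karp [2, Problem 36], and Engen-Vatter [3] survey its history. The bound $f(m)\le m^2-2m+4$ was obtained by Newey [8], Adleman [1], Koutas-Hu [6], Galbiati-Preparata [4] and Mohanty [7]. Z\u{a}linescu [12] saved one more element for $m\ge10$, and Radomirovi\'c [9] reached $\lceil m^2-\frac73m+\frac{19}3\rceil$. Tan [10] then raised the linear coefficient to $\frac52-\epsilon$ and proved that, for every $m$,
$$f(m)\le\left\lceil m^2-\tfrac52m+\tfrac32\left(\tfrac m2\right)^{2/3}+\left(\tfrac m2\right)^{1/3}+7\right\rceil .$$
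We know of no later improvement or other proof. Tan defines his sequences by a recursion with seven cases and establishes a completeness property in both directions, using a backward trace through sets of candidate letters. He then deletes letters to reach every residue class of $m$, and optimizes the number of skip letters.

This paper replaces those steps by one direct construction and one left-to-right induction. Two ingredients come from earlier work. Repeating most letters cyclically, with one extra letter inserted at regular intervals, is the classical way to reach $m^2-2m+4$. Leaving certain further letters out periodically is the idea of Radomirovi\'c [9] and Tan [10], and the name \emph{skip letter} is Tan's. The new ingredient is to lay out the skip letters along a small supersequence, and to give each of them its own period. Tan's $r$ skip letters share the period $2r+1$ and save about $\frac{r}{2r+1}m<\frac12m$ elements. Our two have periods $3$ and $5$, and $\frac13+\frac15>\frac12$.

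The true size of $m^2-f(m)$ remains unknown. Kleitman-Kwiatkowski [5] show that it is $O(m^{7/4+\epsilon})$ for each $\epsilon>0$, and Tan [11] reports joint work with Plaxton lowering the exponent to $55/32$. None of the results just cited is used in our proofs.

\section{Notations and Basic Results}

We write $l_\sigma$ for the length of a sequence $\sigma$, and $\sigma[i]$ for its $i$th element. The input to the construction is a small supersequence of the following kind.

\begin{definition}
A \emph{template} is a supersequence $\tau$ over a set $B$, together with a letter $x\in B$ that occurs exactly once in $\tau$. The other letters of $B$ are the \emph{skip letters}. For a skip letter $y$, let $n_y$ be the number of its occurrences in $\tau$.
\end{definition}

\begin{example}\label{ex:templates}
Insert a new letter into every gap of a supersequence and at both ends. The result is a supersequence over the enlarged set, since the new letter is available wherever a permutation needs it. Repeating this operation, starting from $\langle x\rangle$, gives the templates
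$$\tau_0=\langle x\rangle,\qquad \tau_1=\langle y,x,y\rangle,\qquad \tau_2=\langle z,y,z,x,z,y,z\rangle,\qquad\ldots$$
These are the well-known Zimin words. The template $\tau_r$ has length $2^{r+1}-1$, and its $r$ skip letters occur $2,4,\ldots,2^r$ times. Tan's bounds will need only the three templates displayed.
\end{example}

\section{Supersequence from a Template}

We write $m$ evenly spaced copies of the template into a periodic sequence, and then thin out the skip letters.

\begin{definition}\label{def:S}
Let $\tau$ be a template over $B$, and let $m$ be an integer such that $d=m-|B|-1\ge l_\tau$. Take a set $A=\{0,1,\ldots,d\}$ of \emph{ordinary letters}, disjoint from $B$, so that $|A\cup B|=m$. Fill a line of \emph{cells}, numbered $0,1,\ldots,(m-1)d+l_\tau$, as follows.
\begin{enumerate}
\item In each cell $p$, write the ordinary letter $p \bmod (d+1)$.
\item For $0\le t\le m-1$ and $1\le i\le l_\tau$, write $\tau[i]$ in cell $td+i$, in front of the ordinary letter. These cells are distinct because $l_\tau\le d$.
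\item For each skip letter $y$, number its occurrences $1,2,\ldots,mn_y$ from the left. Keep those whose number is divisible by $n_y+1$, and erase the others.
\end{enumerate}
Reading the cells in order gives the sequence $S(\tau,m)$.
\end{definition}

\begin{example}
For $S(\tau_2,11)$ we have $d=7$. Below, cell $0$ stands alone and row $t$ shows the cells $7t+1,\ldots,7t+7$. Every third row lacks $y$ and every fifth row lacks $z$.
$$\begin{array}{l|rrrrrrr}
 & & & & & & &0\\
t=0 &1&2&3&x4&5&6&7\\
t=1 &z0&y1&2&x3&4&5&6\\
t=2 &7&0&z1&x2&3&y4&5\\
t=3 &6&7&0&x1&z2&3&4\\
t=4 &5&y6&7&x0&1&2&z3\\
t=5 &4&5&6&x7&0&y1&2\\
t=6 &z3&4&5&x6&7&0&1\\
t=7 &2&y3&z4&x5&6&7&0\\
t=8 &1&2&3&x4&z5&y6&7\\
t=9 &0&1&2&x3&4&5&z6\\
t=10&7&y0&1&x2&3&4&5
\end{array}$$
\end{example}

The next theorem is the core of the paper. While reading a permutation, we allow $d$ cells for each letter other than $x$. The only further allowance is the distance travelled so far along the template.

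\begin{theorem}\label{thm:super}
$S(\tau,m)$ is a supersequence over $A\cup B$.
\end{theorem}

\begin{proof}
Let $\rho$ be a permutation of $A\cup B$. Since $\tau$ is a supersequence over $B$, we can choose positions $i(b)$ for $b\in B$, with $\tau[i(b)]=b$, that increase in the order in which these letters appear in $\rho$.

For a prefix $\pi$ of $\rho$, let $t$ be the number of its letters other than $x$. Let $e=i(b)$, where $b$ is the last letter of $B$ in $\pi$, or let $e=0$ if there is none. We show by induction that
\begin{equation}
\text{$\pi$ can be matched in $S(\tau,m)$ so as to end in a cell $p\le td+e$.}\tag{$*$}
\end{equation}
The empty prefix is regarded as ending at the start of cell $0$. Suppose $(*)$ holds for $\pi$, and let $c$ be the next letter of $\rho$. We have $t\le m-1$, and $t\le m-2$ if $c\ne x$, so all cells and template copies used below exist. If $c\in B$, then $i(c)>e$, so cell $td+i(c)$ lies strictly after cell $p$.
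\begin{enumerate}
\item \emph{$c$ is ordinary.} One of the cells $p,\ldots,p+d$ contains $c$. Ordinary letters come last in their cells and $c$ does not occur in $\pi$, so this occurrence follows the match of $\pi$. Hence $\pi c$ ends by cell $(t+1)d+e$.
\item \emph{$c=x$.} Match it in cell $td+i(x)$.
\item \emph{$c$ is a skip letter.} Put $i=i(c)$. Before the erasures, the cells from $td+i$ to $(t+1)d+i$ held the template letters
$$\tau[i],\ldots,\tau[l_\tau],\ \tau[1],\ldots,\tau[i].$$
Among these are $n_c+1$ consecutively numbered occurrences of $c$, so one of them was kept. Hence $\pi c$ ends by cell $(t+1)d+i$.
\end{enumerate}
In each case we have obtained $(*)$ for $\pi c$. Taking $\pi=\rho$ completes the proof.
\end{proof}

\section{Size of Supersequence}

It remains to count the elements of $S(\tau,m)$.

\begin{theorem}\label{thm:size}
If $\tau$ is a template over $B$ and $m\ge |B|+l_\tau+1$, then
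$$f(m)\le m^2-2m+|B|+l_\tau+2-\sum_{y\in B\setminus\{x\}}\left\lceil\frac m{n_y+1}\right\rceil .$$
In particular,
\begin{align}
f(m)&\le m^2-2m+4 &&(m\ge3),\label{b0}\\
f(m)&\le m^2-2m+7-\lceil m/3\rceil &&(m\ge6),\label{b1}\\
f(m)&\le m^2-2m+12-\lceil m/3\rceil-\lceil m/5\rceil\le m^2-\tfrac{38}{15}m+12 &&(m\ge11).\label{b2}
\end{align}
\end{theorem}

\begin{proof}
The sequence $S(\tau,m)$ has one ordinary letter in each of its $(m-1)(m-|B|-1)+l_\tau+1$ cells. The letter $x$ occurs $m$ times, and a skip letter $y$ occurs $\lfloor mn_y/(n_y+1)\rfloor=m-\lceil m/(n_y+1)\rceil$ times. Add these numbers and apply Theorem~\ref{thm:super}. The three special cases are $\tau=\tau_0,\tau_1,\tau_2$.
\end{proof}

Here \eqref{b0} is the classical bound and \eqref{b1} equals Radomirovi\'c's. Tan's main results [10, Theorem 26, Corollary 27 and Theorem 28] now follow by comparing coefficients. We state them as upper bounds, since a supersequence can be padded to any greater length.

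\begin{theorem}[Tan]\label{thm:tan}\leavevmode
\begin{enumerate}
\item[(a)] For integers $s\ge1$ and $m\ge4s+2$,
$$f(m)\le\left\lceil m^2-\frac{5s-3}{2s-1}m+\frac{4s^3-10s^2+21s-11}{2s-1}\right\rceil.$$
\item[(b)] For each $\epsilon>0$ there is a constant $C_\epsilon$ with $f(m)\le\lceil m^2-(\frac52-\epsilon)m+C_\epsilon\rceil$ for all large $m$.
\item[(c)] For every $m\ge1$,
$$f(m)\le\left\lceil m^2-\tfrac52m+\tfrac32\left(\tfrac m2\right)^{2/3}+\left(\tfrac m2\right)^{1/3}+7\right\rceil.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{b2}, we have $f(m)\le m^2-\frac52m+12$ for $m\ge11$. This gives (b) with $C_\epsilon=12$.

It also gives (a) for $s\ge3$. Indeed $\frac{5s-3}{2s-1}<\frac52$, and the constant term exceeds $12$ because $4s^3\ge12s^2>10s^2+3s-1$. For $s=1$ and $s=2$, the expressions in (a) are $m^2-2m+4$ and $m^2-\frac73m+\frac{23}3$, which are covered by \eqref{b0} and \eqref{b1}.

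For (c), put $u=(m/2)^{1/3}$. If $m\ge11$, then $u>\frac53$, so $\frac32u^2+u+7>12$. If $3\le m\le10$, then $u>1$, so the bound exceeds $m^2-\frac52m+9\ge m^2-2m+4$ and \eqref{b0} applies. Finally, $f(1)=1$ and $f(2)=3$ satisfy (c).
\end{proof}

Larger templates improve the coefficient further.

\begin{corollary}
Let $\gamma=2+\sum_{j\ge1}\frac1{2^j+1}=2.7644\ldots$. Then $f(m)\le m^2-\gamma m+O(\sqrt m)$.
\end{corollary}

\begin{proof}
Choose $r$ with $\frac12\sqrt m<2^r\le\sqrt m$, and take $\tau=\tau_r$. Then $|B|+l_\tau=2^{r+1}+r=O(\sqrt m)$, so Theorem~\ref{thm:size} applies for large $m$. Its sum is at least
$$\sum_{j=1}^r\frac m{2^j+1}\ge(\gamma-2)m-\frac m{2^r}\ge(\gamma-2)m-2\sqrt m.\qedhere$$
\end{proof}

On the way to his main results, Tan obtains a smaller constant term when $m$ lies in one residue class [10, Theorem 23]. For completeness we recover this intermediate bound too. Theorem~\ref{thm:size} covers it except at $m=24$, where one element has to be saved by hand.

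\begin{proposition}[Tan]
If $s\ge1$, $m\ge4s+2$ and $m\equiv4\pmod{2s-1}$, then
$$f(m)\le m^2-\frac{5s-3}{2s-1}m+\frac{2s^2+9s-7}{2s-1}.$$
\end{proposition}

\begin{proof}
Put $r=s-1$ and write $m=(k+1)(2r+1)+4$, where $k\ge1$. The bound then equals $m^2-2m+4-rk$, which is \eqref{b0} if $r=0$. For $r\ge1$, bound \eqref{b1} suffices when $m/3>rk+2$, that is, when $(r-1)(k-2)<1$. This leaves $r\ge2$ and $k\ge3$. Bound \eqref{b2} suffices when $8m/15>rk+7$, that is, when $rk+16r+8k>65$. Only $(r,k)=(2,3)$ remains. There $m=24$ and the target is $526$, while $S(\tau_2,24)$ has length $527$.

In that sequence $d=20$, the last cell is $467$, and cell $406$ contains $y$. Erase the eight occurrences of $x,y,z$ after cell $407$. Write $z$ in cells $425$ and $447$, $x$ in cells $426$ and $446$, and $y$ in cell $442$, each in front of the ordinary letter. Then append $\langle y,x\rangle$. The length is now $526$.

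Given a permutation, match its longest prefix with $t=20$ by $(*)$, which uses only unchanged cells. If $x$, $y$ or $z$ is still to come, then $e\le3$, $e\le5$ or $e\le6$, respectively. For any prefix, let $h$ be $7$, reduced by $2$ if $x$ is still to come and by $1$ if $z$ is still to come. The match ends by cell $20t+h$. We keep this true through $t=22$ by matching the next letter as follows, where $t$ refers to the prefix already matched.
\begin{itemize}
\item An ordinary letter is matched as in case 1 of Theorem~\ref{thm:super}.
\item The letter $x$ can come next only when $t$ is $21$ or $22$. Use cell $20t+6$.
\item For $y$, use cell $406$ if $t=20$, and cell $442$ if $t=21$.
\item For $z$ with $t\le21$, use cell $425$ if $t=20$ or $x$ is still to come, and cell $447$ otherwise.
\end{itemize}
When $t=22$, one letter other than $x$ is left. If it is ordinary, it is found by cell $467$. If it is $z$, then $h\le6$ and we use cell $447$. If it is $y$, we use the appended $y$. The appended $x$ follows all of these, should it be needed.
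\end{proof}

\end{document}
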